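\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rep}{rep}

\title[Almost-rainbow cycles]{Almost-rainbow cycles, intersecting families,
and relations in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<\eps\leq 1/2$ and let $G$ be a properly edge-coloured graph on
$n\geq2$ vertices with average degree at least $1400\log(1/\eps)\log n$.
We show that $G$ has a cycle, of some length
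$\ell\ll\log(1/\eps)\log n$, which carries more than $(1-\eps)\ell$
distinct colours and uses no colour more than twice. This is an exponential
improvement in the dependence on $\eps$ in a theorem of Janzer and Sudakov,
which requires average degree of order $\eps^{-1}\log n$. The dependence on
$n$ is optimal, and the case $\eps\asymp(\log n)^{-2}$ recovers the rainbow
cycle theorem of Alon, Buci\'c, Sauermann, Zakharov and Zamir. We also give
an application to relations in arbitrary finite groups.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in extremal graph theory is how dense a properly
edge-coloured graph can be before it contains a \emph{rainbow} copy of a given
structure, that is, a copy whose edges have distinct colours. Here a colouring
is \emph{proper} if each colour class is a matching.
Keevash--Mubayi--Sudakov--Verstra\"ete \cite{KMSV} asked for the order of
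magnitude of $d(n)$, the largest average degree of a properly edge-coloured
$n$-vertex graph with no rainbow cycle. They observed that
\begin{equation}\label{eq:lower}
d(n)\gg\log n.
\end{equation}
To see this, colour each edge of the hypercube $\{0,1\}^k$ by its direction.
Every colour then occurs an even number of times on every cycle.

Successively better upper bounds were given by Das--Lee--Sudakov \cite{DLS},
Janzer \cite{Ja}, Tomon \cite{To}, Janzer--Sudakov \cite{JS} and
Kim--Lee--Liu--Tran \cite{KLLT}. The best known estimate is
\begin{equation}\label{eq:abszz}
d(n)\ll\log n\log\log n,
\end{equation}
due to Alon--Buci\'c--Sauermann--Zakharov--Zamir \cite{ABSZZ}. A short proof
of \eqref{eq:abszz} was recently found by Lin \cite{Lin}.

Alongside this problem, it is natural to ask how close to rainbow a cycle can
be made when the average degree is a large multiple of $\log n$. Given
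$0<\eps\leq1/2$, we call a cycle of length $\ell$ \emph{$(1-\eps)$-rainbow} if
it carries more than $(1-\eps)\ell$ distinct colours. We write $d_\eps(n)$ for
the largest average degree of a properly edge-coloured $n$-vertex graph with
no such cycle. The hypercube gives $d_\eps(n)\gg\log n$, and a matching upper
bound for $\eps=1/2$ was proved in \cite{KMSV}. For general $\eps$,
Janzer--Sudakov \cite{JS} used weighted counts of closed walks to show that
$d_\eps(n)\ll\eps^{-1}\log n$. Together with \eqref{eq:abszz}, this gives
\begin{equation}\label{eq:known}
\log n\ll d_\eps(n)\ll\min\{\eps^{-1},\log\log n\}\log n.
\end{equation}
A different relaxation, in which one only asks for some colour to occur
exactly once on the cycle, was studied in \cite{HKMMS}.

Our main result replaces $\eps^{-1}$ in \eqref{eq:known} by $\log(1/\eps)$.

\begin{theorem}\label{thm:main}
Let $0<\eps\leq1/2$, let $n\geq2$ and let $G$ be a properly edge-coloured
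graph on $n$ vertices with average degree at least
\[ 1400\log(1/\eps)\log n. \]
Then $G$ contains a $(1-\eps)$-rainbow cycle of length at most
$125\log(1/\eps)\log n$ on which every colour occurs at most twice.
\end{theorem}

Thus, for large $K$, average degree $K\log n$ forces a cycle on which the
proportion of repeated colours is exponentially small in $K$, whereas the
result of \cite{JS} gives a proportion $O(1/K)$. For example, if $\gamma>0$ is
a small constant and $K=\gamma\log\log n$, then Theorem~\ref{thm:main} gives a
proportion of at most $(\log n)^{-\gamma/1400}$ in place of
$O_\gamma(1/\log\log n)$.

\begin{remark}\label{rem:barrier}
We do not settle the problem of Keevash--Mubayi--Sudakov--Verstra\"ete, and
the gap between \eqref{eq:lower} and \eqref{eq:abszz} remains. However,
Theorem~\ref{thm:main} contains both of the upper bounds in \eqref{eq:known}.
Indeed, let $\eps=(125\log n)^{-2}$. Since $\eps\log(1/\eps)\leq\eps^{1/2}$,
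the length $\ell$ of the cycle provided by Theorem~\ref{thm:main} satisfies
$\eps\ell\leq1$. This cycle is therefore rainbow, and \eqref{eq:abszz}
follows. For the same reason, replacing $\log(1/\eps)$ by $o(\log(1/\eps))$ in
the hypothesis of Theorem~\ref{thm:main} would improve the order of magnitude
in \eqref{eq:abszz}.
\end{remark}

As explained in \cite{ABSZZ}, rainbow cycles are closely connected to
dissociated sets in non-abelian groups. In a finite abelian group $\Gamma$,
the pigeonhole principle shows that any set of more than $\log_2|\Gamma|$
elements satisfies a non-trivial relation in which each element is used at
most once. Theorem~\ref{thm:main} gives the following approximate form of this
statement in every finite group.

\begin{corollary}\label{cor:groups}
Let $0<\eps\leq1/2$, let $\Gamma$ be a finite group and let
$S\subseteq\Gamma$ satisfy $|S|\geq1400\log(1/\eps)\log(2|\Gamma|)$. Then
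there are an even integer $4\leq\ell\leq125\log(1/\eps)\log(2|\Gamma|)$ and
elements $s_1,\dots,s_\ell\in S$ such that
\[ s_1s_2^{-1}s_3s_4^{-1}\cdots s_{\ell-1}s_\ell^{-1}=1
\quad\text{and}\quad |\{s_1,\dots,s_\ell\}|>(1-\eps)\ell, \]
and no element occurs more than twice among $s_1,\dots,s_\ell$.
\end{corollary}

\subsection*{Proof Ideas}
As in \cite{ABSZZ,Lin}, we pass to a minimal dense subgraph, say on $N$
vertices, and fix a vertex $x$. We then study the set $U(C)$ of vertices that
can be reached from $x$ by rainbow walks with colours in a random set $C$. In
those works, one shows that $U(C)$ typically contains more than half of the
vertices, so that two such sets built from disjoint sets of colours must meet.
If the average degree is $K\log N$, then raising the density of $C$ by
$O(1/K)$ halves the expected value of $\log(N/|U(C)|)$. About $\log\log N$
halvings are needed, and this is the source of the second factor in
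\eqref{eq:abszz}.

We stop after $O(\log(1/\eps))$ halvings. At this point $U(C)$ may have only
about $N^{1-\eps}$ elements, and two such sets have no evident reason to meet.
We therefore fix the endpoint $y$ and consider the family of all sets of
colours $C$ with $y\in U(C)$. Suppose that only walks of length at least
$\log N$ are admitted and that there is no $(1-\eps)$-rainbow cycle. Then any
two members of this family share at least $2\eps\log N$ colours. A classical
estimate for $t$-intersecting families shows that such a family has very small
measure, and summing over $y$ contradicts the lower bound for $|U(C)|$.

Our growth estimate follows Lin's idea \cite{Lin} of deriving a differential
inequality for $\EE\log(N/|U(C)|)$. Since we need both upper and lower bounds
on the lengths of the walks, we prove a version of this inequality with two
parameters, namely the density of $C$ and the permitted length.

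\subsection*{Organization}
In \S\ref{sec:prelim} we collect some elementary facts about closed walks,
intersecting families and minimal dense graphs. In \S\ref{sec:proof} we prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:groups}, assuming the growth
estimate, Proposition~\ref{prop:growth}. The latter is proved in
\S\ref{sec:growth}.

\subsection*{Notation}
Graphs are finite and simple, and $\log$ denotes the natural logarithm. We
write $X\ll Y$ or $X=O(Y)$ if $|X|$ is at most an absolute constant times $Y$.
For a set $X$ of vertices, $e(X)$ is the number of edges inside $X$. For
disjoint sets $X$ and $Y$, the number of edges between them is $e(X,Y)$. A
walk is \emph{rainbow} if its steps have distinct colours, and it is allowed
to revisit vertices. Given a finite set $\Omega$ and $q\in[0,1]$, we write
$C_q$ for the random subset of $\Omega$ containing each element independently
with probability $q$.

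\section{Preliminaries}\label{sec:prelim}

For a closed walk $W$ in an edge-coloured graph, let $|W|$ be its length, and
let $\rep(W)$ be $|W|$ minus the number of distinct colours on $W$. Thus a
cycle $Z$ is $(1-\eps)$-rainbow precisely when $\rep(Z)<\eps|Z|$. The
following observation allows us to work with closed walks in place of cycles.

\begin{lemma}\label{lem:walk}
Let $0<\eps\leq1/2$ and let $W$ be a closed walk with $\rep(W)<\eps|W|$. Then
there is a $(1-\eps)$-rainbow cycle all of whose edges are traversed by $W$.
\end{lemma}

\begin{proof}
By repeatedly splitting $W$ at a repeated vertex, we partition its steps into
closed walks $W_1,\dots,W_k$, each of which is either a cycle or a single edge
traversed twice. Every colour of $W$ occurs on some $W_i$, and so
\[ \sum_{i=1}^k\rep(W_i)\leq\rep(W)<\eps\sum_{i=1}^k|W_i|. \]
Hence $\rep(W_i)<\eps|W_i|$ for some $i$. An edge traversed twice has length
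$2$ and one repetition, and $1\geq2\eps$. Therefore this $W_i$ is a cycle.
\end{proof}

Next, we bound the measure of a $t$-intersecting family. For a family
$\mathcal A$ of subsets of a finite set $\Omega$, write
$\mu(\mathcal A)=\PP(C_{1/4}\in\mathcal A)$. Estimates of the following kind
are well known and are usually obtained by Frankl's random walk method, see
\cite{Fr}. We include a short inductive proof.

\begin{lemma}\label{lem:intersect}
Let $t$ be an integer, and let $\mathcal A,\mathcal B$ be families of subsets
of $\Omega$ such that $|A\cap B|\geq t$ for all $A\in\mathcal A$ and
$B\in\mathcal B$. Then
\[ \mu(\mathcal A)\mu(\mathcal B)\leq9^{-t}. \]
\end{lemma}

\begin{proof}
We induct on $|\Omega|$. The claim is trivial when $t\leq0$. If
$\Omega=\emptyset$ and $t\geq1$, then one of the families is empty and the
claim again holds. Otherwise, fix $c\in\Omega$. Let $a_0$ and $a_1$ be the
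measures, on the ground set $\Omega\setminus\{c\}$, of the families
\[ \{A\in\mathcal A:c\notin A\}\quad\text{and}\quad
\{A\setminus\{c\}:A\in\mathcal A,\ c\in A\}. \]
Define $b_0$ and $b_1$ in the same way from $\mathcal B$, and put
$z_{ij}=9^ta_ib_j$. The inductive hypothesis gives
\[ z_{00},z_{01},z_{10}\leq1\quad\text{and}\quad z_{11}\leq9. \]
Expanding the inequality $(1-z_{00})(9-z_{11})\geq0$, we find that
\[ 9z_{00}+z_{11}\leq9+z_{00}z_{11}=9+z_{01}z_{10}\leq10. \]
Consequently,
\[ 9^t\mu(\mathcal A)\mu(\mathcal B)
=\frac{9z_{00}+3z_{01}+3z_{10}+z_{11}}{16}\leq1. \qedhere \]
\end{proof}

We will also use the Margulis--Russo formula. This states that for any
real-valued function $g$ on the subsets of $\Omega$, one has
\begin{equation}\label{eq:russo}
\frac{d}{dq}\EE g(C_q)
=\sum_{c\in\Omega}\EE\big(g(C_q\cup\{c\})-g(C_q\setminus\{c\})\big).
\end{equation}
It follows from the chain rule, since the expectation is an affine function of
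the probability of including any one element.

Finally, let $\kappa\geq1$. We say that a graph with vertex set $V$ of size
$N\geq2$ is \emph{$\kappa$-minimal} if
\[ e(V)\geq\kappa N\log N\quad\text{and}\quad e(X)\leq\kappa|X|\log|X|
\ \text{ for all }\ \emptyset\neq X\subsetneq V. \]
The first inequality forces $N\geq3$. Such graphs have the following expansion
property, which is a variant of the ones used in \cite{ABSZZ,Lin}.

\begin{lemma}\label{lem:expand}
Every graph on $n\geq2$ vertices with average degree at least $2\kappa\log n$
has a $\kappa$-minimal subgraph. Moreover, a $\kappa$-minimal graph with
vertex set $V$ of size $N$ has minimum degree at least $\kappa\log N$, and it
satisfies
\begin{equation}\label{eq:expand}
e(X,V\setminus Y)\geq\kappa\big(|X|\log N-|Y|\log|Y|\big)
\end{equation}
whenever $\emptyset\neq X\subseteq Y\subsetneq V$.
\end{lemma}

\begin{proof}
For the first claim, take the subgraph induced by a smallest set $V$ with
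$|V|\geq2$ and $e(V)\geq\kappa|V|\log|V|$. The required upper bound holds for
proper subsets of size at least $2$ by minimality, and it is trivial for
singletons.

Now let $\emptyset\neq X\subsetneq V$. The number of edges with at least one
endpoint in $X$ is
\[ e(V)-e(V\setminus X)\geq\kappa N\log N-\kappa(N-|X|)\log N
=\kappa|X|\log N. \]
Taking $|X|=1$ gives the bound on the minimum degree. In general, each of
these edges either lies inside $Y$ or joins $X$ to $V\setminus Y$. Since
$e(Y)\leq\kappa|Y|\log|Y|$, we obtain \eqref{eq:expand}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The following setting is used in this section and the next. Let $r\geq4$ be an
integer, let $\kappa=96r$, and let $H$ be a properly edge-coloured
$\kappa$-minimal graph. Write $V$ for its vertex set, $N$ for $|V|$ and
$\Omega$ for its set of colours. Put $m=\lceil\log N\rceil$. As $N\geq3$, we
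have
\begin{equation}\label{eq:m}
\log N\leq m\leq1+\log N\leq2\log N.
\end{equation}

Fix a vertex $x\in V$. For $C\subseteq\Omega$ and an integer $\ell\geq m$, let
$U_\ell(C)$ be the set of vertices $y$ for which there is a rainbow walk from
$x$ to $y$ whose colours lie in $C$ and whose length lies in $[m,\ell]$.
Define
\[ s_\ell(C)=\begin{cases}
\log\big(N/|U_\ell(C)|\big)&\text{if }U_\ell(C)\neq\emptyset,\\
1+\log N&\text{if }U_\ell(C)=\emptyset,
\end{cases}
\qquad\text{and}\qquad\sigma_\ell(q)=\EE s_\ell(C_q). \]
Then $0\leq s_\ell(C)\leq2\log N$, and $s_\ell(C)$ is non-increasing in both
$\ell$ and $C$. Hence $\sigma_\ell(q)$ is non-increasing in both $\ell$ and
$q$. Our growth estimate is as follows.

\begin{prop}\label{prop:growth}
In the above setting, we have
\[ \sigma_{(4r+1)m}(1/4)\leq3\cdot2^{-r}\log N. \]
\end{prop}

In the other direction, the absence of almost-rainbow cycles keeps the sets
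$U_\ell(C_{1/4})$ small.

\begin{lemma}\label{lem:small}
Let $0<\eps\leq1/2$ and let $\ell\geq m$ be an integer. Suppose that $H$ has
no $(1-\eps)$-rainbow cycle of length at most $2\ell$ on which every colour
occurs at most twice. Then
\[ \sigma_\ell(1/4)\geq\tfrac35\eps\log N. \]
\end{lemma}

\begin{proof}
Put $t=\lceil2\eps m\rceil$, so that $1\leq t\leq m$. For $y\in V$, let
\[ \mathcal F_y=\{C\subseteq\Omega:y\in U_\ell(C)\}. \]
We claim that $|C\cap C'|\geq t$ for all $C,C'\in\mathcal F_y$, not
necessarily distinct. Let $P$ and $P'$ be walks witnessing that
$y\in U_\ell(C)$ and $y\in U_\ell(C')$. Following $P$ and then the reverse of
$P'$ gives a closed walk $W$ with $2m\leq|W|\leq2\ell$. Since $P$ and $P'$ are
rainbow, each colour occurs at most twice on $W$, and each colour occurring
twice lies in $C\cap C'$. Thus $\rep(W)\leq|C\cap C'|$. If we had
$\rep(W)<\eps|W|$, then Lemma~\ref{lem:walk} would produce a cycle of the
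excluded kind. Hence
\[ |C\cap C'|\geq\rep(W)\geq\eps|W|\geq2\eps m, \]
which proves the claim.

Applying Lemma~\ref{lem:intersect} with
$\mathcal A=\mathcal B=\mathcal F_y$, we get $\mu(\mathcal F_y)\leq3^{-t}$.
Summing over $y$ gives
\[ \EE|U_\ell(C_{1/4})|\leq3^{-t}N. \]
By definition, $e^{-s_\ell(C)}\leq|U_\ell(C)|/N+1/(eN)$ for every $C$. Also,
\eqref{eq:m} gives $1/(eN)\leq e^{-m}\leq e^{-t}$. Jensen's inequality now
yields
\[ e^{-\sigma_\ell(1/4)}\leq\EE e^{-s_\ell(C_{1/4})}
\leq3^{-t}+e^{-t}\leq2e^{-t}. \]
Since $t\geq1$ and $t\geq2\eps\log N$, we conclude that
\[ \sigma_\ell(1/4)\geq t-\log2\geq\tfrac3{10}t\geq\tfrac35\eps\log N.
\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r=\lceil\log_2(8/\eps)\rceil$ and $\kappa=96r$. As $\eps\leq1/2$, we have
\[ 4\leq r\leq4+\log_2(1/\eps)\leq5\log_2(1/\eps)\leq7.25\log(1/\eps). \]
In particular $2\kappa\leq1400\log(1/\eps)$, and so Lemma~\ref{lem:expand}
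provides a $\kappa$-minimal subgraph $H$ of $G$. We adopt the above notation
for $H$ and put $\ell=(4r+1)m$. Proposition~\ref{prop:growth} gives
\[ \sigma_\ell(1/4)\leq\tfrac38\eps\log N<\tfrac35\eps\log N. \]
By Lemma~\ref{lem:small}, the graph $H$ contains a $(1-\eps)$-rainbow cycle on
which every colour occurs at most twice and whose length is at most
\[ 2\ell\leq4(4r+1)\log N\leq17r\log n\leq125\log(1/\eps)\log n. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Consider the bipartite graph on $\Gamma\times\{0,1\}$ in which $(g,0)$ is
joined to $(gs,1)$ by an edge of colour $s$, for all $g\in\Gamma$ and
$s\in S$. This graph is properly edge-coloured and $|S|$-regular, and it has
$2|\Gamma|$ vertices. Let $s_1,\dots,s_\ell$ be the colours along the cycle
given by Theorem~\ref{thm:main}, read from a vertex $(g,0)$. Then $\ell$ is
even and at least $4$, and $gs_1s_2^{-1}\cdots s_{\ell-1}s_\ell^{-1}=g$. The
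remaining assertions are those of Theorem~\ref{thm:main}.
\end{proof}

\section{Growth along rainbow walks}\label{sec:growth}

It remains to prove Proposition~\ref{prop:growth}. Since we only admit walks
of length at least $m$, the set $U_\ell(C)$ may be empty. We first check that
this is unlikely.

\begin{lemma}\label{lem:nonempty}
For every integer $\ell\geq m$ and every $1/8\leq q\leq1$, we have
\[ \PP\big(U_\ell(C_q)=\emptyset\big)\leq e\cdot4^{-r}. \]
\end{lemma}

\begin{proof}
The edges at a given vertex have distinct colours. Hence the number of them
with colour in $C_q$ is a binomial random variable, whose mean $\lambda$
satisfies $\lambda\geq(\kappa\log N)/8\geq2m$ by Lemma~\ref{lem:expand} and
\eqref{eq:m}. By Chernoff's inequality, this number is less than $m$ with
probability at most $e^{-\lambda/8}\leq N^{-\kappa/64}$. Therefore every
vertex meets at least $m$ edges with colours in $C_q$, except with probability
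at most
\[ N^{1-\kappa/64}\leq e^{1-3r/2}\leq e\cdot4^{-r}. \]
When this happens, any rainbow walk of length less than $m$ with colours in
$C_q$ can be extended by an edge with a new colour from $C_q$. Starting from
$x$, we obtain such a walk of length $m$, and so $U_\ell(C_q)\neq\emptyset$.
\end{proof}

The next lemma is the main step. It says that as long as $\sigma_\ell(q)$ is
large, it must drop appreciably when either $\ell$ or $q$ is increased. Put
\[ \delta=2e\cdot4^{-r}\log N. \]

\begin{lemma}\label{lem:diff}
For every integer $\ell\geq m$ and every $1/8\leq q\leq1$, we have
\[ \sigma_{\ell+1}(q)\leq m\big(\sigma_\ell(q)-\sigma_{\ell+1}(q)\big)
-\frac{\sigma_\ell'(q)+2\sigma_{\ell+1}'(q)}{\kappa}+\delta. \]
\end{lemma}

\begin{proof}
For an integer $j\geq m$ and $C\subseteq\Omega$, write
\[ I_j(C)=\sum_{c\in\Omega}\big(s_j(C\setminus\{c\})-s_j(C\cup\{c\})\big)
\geq0. \]
We claim that whenever $U_\ell(C)\neq\emptyset$, we have
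\begin{equation}\label{eq:pointwise}
s_{\ell+1}(C)\leq m\big(s_\ell(C)-s_{\ell+1}(C)\big)
+\frac{I_\ell(C)+2I_{\ell+1}(C)}{\kappa}.
\end{equation}
Put $X=U_\ell(C)$ and $Y=U_{\ell+1}(C)$, so that
$\emptyset\neq X\subseteq Y$. If $Y=V$, then the left-hand side of
\eqref{eq:pointwise} vanishes and the right-hand side is non-negative. We may
thus assume that $Y\neq V$, and we estimate $e(X,V\setminus Y)$ in two ways.

For the lower bound, \eqref{eq:expand} gives
\[ \frac{e(X,V\setminus Y)}{\kappa|Y|}
\geq\log\frac N{|Y|}-\Big(1-\frac{|X|}{|Y|}\Big)\log N. \]
Since $1-|X|/|Y|\leq\log(|Y|/|X|)=s_\ell(C)-s_{\ell+1}(C)$, it follows that
\begin{equation}\label{eq:below}
\frac{e(X,V\setminus Y)}{\kappa|Y|}
\geq s_{\ell+1}(C)-m\big(s_\ell(C)-s_{\ell+1}(C)\big).
\end{equation}

For the upper bound, fix a colour $c\in\Omega$ and put
\[ X_c=U_\ell(C\setminus\{c\})\subseteq X\quad\text{and}\quad
Y_c=U_{\ell+1}(C\cup\{c\})\supseteq Y. \]
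Consider an edge $yv$ of colour $c$ with $y\in X$ and $v\notin Y$. If
$y\in X_c$, then there is a rainbow walk from $x$ to $y$ with colours in
$C\setminus\{c\}$ and length in $[m,\ell]$. Appending $yv$ to this walk shows
that $v\in Y_c\setminus Y$. Hence every such edge has $y\in X\setminus X_c$ or
$v\in Y_c\setminus Y$. The edges of colour $c$ form a matching, and at most
$|X|\leq|Y|$ of them meet $X$. Therefore the number of edges of colour $c$
between $X$ and $V\setminus Y$ is at most
\[ |X\setminus X_c|+\min\{|Y_c\setminus Y|,|Y|\}. \]
The first term satisfies
\[ \frac{|X\setminus X_c|}{|Y|}\leq1-\frac{|X_c|}{|X|}
\leq s_\ell(C\setminus\{c\})-s_\ell(C). \]
Indeed, the last expression equals $\log(|X|/|X_c|)$ if $X_c\neq\emptyset$,
and it equals $1+\log|X|\geq1$ otherwise. For the second term, the inequality
$\min\{u,1\}\leq2\log(1+u)$, valid for $u\geq0$, gives
\[ \frac{\min\{|Y_c\setminus Y|,|Y|\}}{|Y|}\leq2\log\frac{|Y_c|}{|Y|}
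=2\big(s_{\ell+1}(C)-s_{\ell+1}(C\cup\{c\})\big). \]
Summing over $c$ and using the monotonicity of $s_\ell$ and $s_{\ell+1}$, we
obtain
\[ \frac{e(X,V\setminus Y)}{|Y|}\leq I_\ell(C)+2I_{\ell+1}(C). \]
Together with \eqref{eq:below}, this proves \eqref{eq:pointwise}.

If $U_\ell(C)=\emptyset$, then \eqref{eq:pointwise} holds after adding
$2\log N$ to its right-hand side, because that side is non-negative and
$s_{\ell+1}(C)\leq2\log N$. We now take $C=C_q$ and average. By
\eqref{eq:russo} we have $\EE I_j(C_q)=-\sigma_j'(q)$, and by
Lemma~\ref{lem:nonempty} the added term contributes at most $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Put $L=4m$ and $\tau=12/\kappa=1/(8r)$. Let $\ell\geq m$ be an integer and let
$1/8\leq q\leq1-\tau$. We apply Lemma~\ref{lem:diff} with each of the lengths
$\ell,\ell+1,\dots,\ell+L-1$, add the resulting inequalities, and integrate
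over $[q,q+\tau]$.

By monotonicity, the left-hand side of the resulting inequality is at least
$L\tau\,\sigma_{\ell+L}(q+\tau)$. On the right-hand side, the first terms
telescope and contribute
\[ m\int_q^{q+\tau}\big(\sigma_\ell(u)-\sigma_{\ell+L}(u)\big)\,du
\leq m\tau\,\sigma_\ell(q). \]
For every $j\geq\ell$, we have
\[ -\int_q^{q+\tau}\sigma_j'(u)\,du=\sigma_j(q)-\sigma_j(q+\tau)
\leq\sigma_\ell(q), \]
so the derivatives contribute at most $3L\sigma_\ell(q)/\kappa$. Dividing by
$L\tau$, we get
\begin{equation}\label{eq:halve}
\sigma_{\ell+L}(q+\tau)
\leq\Big(\frac mL+\frac3{\kappa\tau}\Big)\sigma_\ell(q)+\delta
=\frac{\sigma_\ell(q)}2+\delta.
\end{equation}

We now apply \eqref{eq:halve} $r$ times, starting from the trivial bound
$\sigma_m(1/8)\leq2\log N$. Since $m+rL=(4r+1)m$ and $1/8+r\tau=1/4$, this
gives
\[ \sigma_{(4r+1)m}(1/4)\leq2^{1-r}\log N+2\delta
=\big(2+4e\cdot2^{-r}\big)2^{-r}\log N. \]
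As $r\geq4$, the factor in parentheses is less than $3$, which completes the
proof.
\end{proof}

\end{document}
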